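\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[round]{natbib}

\newcommand{\fan}{\mathfrak{F}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{remark}{Remark}

\title[Two two--row shapes: a short proof of quasipolynomiality]{A short proof of piecewise quasipolynomiality for the Kronecker coefficients indexed by two two--row shapes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Briand, Orellana and Rosas proved that the Kronecker coefficients indexed by two two--row shapes are quasipolynomial on each closed maximal cell of a fan. We give a short proof, which starts from the bialternant formula for Schur functions.

Each Kronecker coefficient of this family is a coefficient of a series in one variable, with denominator $(1-x)^2(1-x^2)$. The theorem then comes down to the vanishing of $\lfloor (t+2)^2/4\rfloor$ at $t=-1,-2,-3$. The cone, the fan and the quadratic formulas are all explicit.

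\medskip

\noindent {\bf R\'esum\'e.}
Briand, Orellana et Rosas ont \'etabli que les coefficients de Kronecker dont deux indices ont au plus deux parts sont quasipolynomiaux sur chaque cellule maximale ferm\'ee d'un \'eventail. Nous en donnons une preuve courte, \`a partir de l'expression des fonctions de Schur comme quotients d'alternants. Le th\'eor\`eme se ram\`ene \`a l'annulation de $\lfloor (t+2)^2/4\rfloor$ en $t=-1,-2,-3$. Le c\^one, l'\'eventail et les formules sont explicites.
\end{abstract}

\maketitle

\section*{Introduction}

A basic question about a family of tensor product multiplicities is how they vary with the partitions that index them. For the general linear group, \citet{Rassart} showed that they are polynomial on the cells of a fan. For the symmetric group the multiplicities are the Kronecker coefficients $g_{\mu,\nu}^{\lambda}$, and polynomials have to be replaced with quasipolynomials. This is already necessary when $\mu$ and $\nu$ have at most two parts, which is the case studied here.

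Formulas for this family are due to \citet{RW} and \citet{Rosas}. Much earlier, \citet{Racah} had treated the equivalent branching problem from $SU(4)$ to $SU(2)\times SU(2)$. The domains that one reads directly from such formulas are bounded by affine hyperplanes. The same is true of the formula of \citet{MRS}, a signed sum of seven shifted values of a vector partition function in two variables.

\citet{BOR} proved that the domains can be taken to be \emph{closed cones} forming a fan. Their proof passes through Murnaghan's reduced Kronecker coefficients, whose description by a polygon is derived from Rosas's formula. It then determines the $26$ chambers of the reduced coefficients and the jumps across their walls, and checks that certain translations are compatible with each wall. The existence of closed conical domains also follows, for partitions of any bounded lengths, from the theorem of \citet{MS} that quantization commutes with reduction; see \citet[Theorem 4.1]{BVW}, and \citet{SV} for an approach through partition functions. Recently \citet{FX} obtained from cluster algebras a positive formula for the two--row family, and deduced piecewise quasipolynomiality with period dividing two.

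This note proves the theorem of Briand, Orellana and Rosas (Theorem \ref{thm:main}) from two textbook identities for Schur functions. It needs no reduced coefficients, no theory of vector partition functions and no machine computation. We first write $g_{\mu,\nu}^{\lambda}$ as a coefficient of a series in one variable, whose numerator has twelve terms (Theorem \ref{thm:series}). Every exponent in the numerator is a homogeneous piecewise linear function of the partitions, plus a constant. For one term the constant is $0$, and this term determines the cone. For the other eleven it is $1$, $2$ or $3$, and the quasipolynomial attached to the denominator has exactly three zeros to absorb these shifts.

Two ingredients come from earlier work. Theorem \ref{thm:series} is a generating function form of the lattice point formula of \citet{Rosas}. We prove it by her method, with a factorization in place of her tables of coefficients. The principle that a quasipolynomial formula stays valid slightly beyond its chamber is classical \citep{DM}, and \citet{BOR} apply it wall by wall. Our contribution is to sum Rosas's formula in such a way that this principle is needed only once, for one function of one variable.

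\section{Piecewise quasipolynomials and the main theorem}\label{sec:statement}

We call a function on $\ZZ^N$ a \emph{quasipolynomial} if it agrees with a polynomial on each coset of some sublattice of finite index. A \emph{fan} is a finite set of closed convex rational polyhedral cones, its \emph{cells}, that is closed under taking faces and in which any two cells meet along a common face. The following notion is from \citet{BOR}.

\begin{definition}
A function $\phi$ on $\ZZ^N$ is \emph{vector partition--like} if there is a fan, whose cells have as union a convex cone $C$, such that $\phi$ vanishes outside $C$ and agrees with a quasipolynomial on the integral points of each closed maximal cell.
\end{definition}

Let $W\subset\RR^8$ be the cone of all $(\lambda,\mu,\nu)=(\lambda_1,\ldots,\lambda_4,\mu_1,\mu_2,\nu_1,\nu_2)$ such that $\lambda$, $\mu$, $\nu$ are weakly decreasing, are nonnegative, and have the same sum $n$. Let $G_{2,2}$ be the function on $\ZZ^8$ equal to $g_{\mu,\nu}^{\lambda}$ on $W$ and to $0$ elsewhere. Let $C$ be the subcone of $W$ defined by the inequalities of \citet{Bravyi}:
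\begin{equation}\label{eq:C}
\begin{gathered}
\min(\mu_2,\nu_2)\geq \lambda_3+\lambda_4,\qquad
\mu_2+\nu_2\geq \lambda_2+\lambda_3+2\lambda_4,\\
|\mu_2-\nu_2|\leq\min(\lambda_2-\lambda_4,\lambda_1-\lambda_3).
\end{gathered}
\end{equation}
It is a convex rational polyhedral cone. We do not assume Bravyi's theorem: the vanishing of $G_{2,2}$ outside $C$ is proved below.

\begin{theorem}[\citealp{BOR}]\label{thm:main}
The function $G_{2,2}$ is vector partition--like, with cone $C$. The quasipolynomials can be chosen to agree with polynomials of degree at most two on the cosets of $(2\ZZ)^8$.
\end{theorem}

The proof uses the following functions on $W$:
\begin{gather*}
a=\lambda_3+\lambda_4,\qquad b=\lambda_2+\lambda_4,\qquad c=\min(\lambda_2+\lambda_3,\lambda_1+\lambda_4),\\
r=\min(\mu_2,\nu_2),\qquad s=\max(\mu_2,\nu_2),\qquad d=\max(0,\,b-s,\,s-c).
\end{gather*}
They satisfy
\begin{equation}\label{eq:order}
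0\leq a\leq b\leq c\leq n/2,\qquad 0\leq r\leq s\leq n/2,
\end{equation}
and $d$ is the distance from $s$ to the interval $[b,c]$. The three inequalities \eqref{eq:C} read $r\geq a$, $r\geq a+(b-s)$ and $r\geq a+(s-c)$. Hence $C$ is the part of $W$ where $r\geq a+d$.

\section{From Schur functions to a series in one variable}\label{sec:series}

In this section $(\lambda,\mu,\nu)$ is an integral point of $W$. We write $[x^r]F$ for the coefficient of $x^r$ in $F$.

\begin{theorem}\label{thm:series}
The Kronecker coefficient $g_{\mu,\nu}^{\lambda}$ is equal to
\begin{equation}\label{eq:series}
[x^r]\,\frac{(x^a-x^{b+1})\left(x^d+x^{d+1}-x^{|s-b|+1}-x^{|s-c|+1}-x^{n-s-c+1}+x^{n-s-b+2}\right)}{(1-x)^2(1-x^2)}.
\end{equation}
It is zero when $r<a+d$.
\end{theorem}

The two identities we take for granted are the bialternant formula
\[
s_\lambda(z_1,\ldots,z_k)=\frac{\det\bigl(z_i^{\lambda_j+k-j}\bigr)}{\prod_{i<j}(z_i-z_j)}
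\]
and the expansion
\[
s_\lambda(1,y,x,xy)=\sum_{\alpha,\beta} g_{\alpha,\beta}^{\lambda}\,s_\alpha(1,x)\,s_\beta(1,y),
\]
where $\alpha$ and $\beta$ run over the partitions of $n$ with at most two parts \citep[I.3 and I.7]{Macdonald}. Set
\[
\Phi(x,y)=(1-x)(1-y)\,s_\lambda(1,y,x,xy).
\]
We have $(1-x)s_\alpha(1,x)=x^{\alpha_2}-x^{\alpha_1+1}$ with $\alpha_1+1>n/2$, and $\Phi$ is symmetric in $x$ and $y$. Therefore
\begin{equation}\label{eq:coefficient}
g_{\mu,\nu}^{\lambda}=[x^ry^s]\,\Phi.
\end{equation}

\begin{lemma}\label{lemma:factor}
Let $A(x)=\sum_{i=a}^{b}(x^i-x^{n+3-i})$ and $B(x)=\sum_{j=b}^{c}(x^{j+1}-x^{n+2-j})$. Then
\[
\Phi=\frac{A(x)B(y)-B(x)A(y)}{(y-x)(1-xy)}.
\]
\end{lemma}

\begin{proof}
Put $l_i=\lambda_i+4-i$. At $(1,y,x,xy)$ the denominator of the bialternant formula is $xy(1-x)^2(1-y)^2(y-x)(1-xy)$, and the numerator is
\[
D=\sum_{w\in S_4}\sgn(w)\,x^{l_{w(3)}+l_{w(4)}}\,y^{l_{w(2)}+l_{w(4)}}.
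\]
Attach a binomial to each splitting of $\{1,2,3,4\}$ into two pairs:
\begin{align*}
f_2(x)&=x^{l_1+l_2}+x^{l_3+l_4}=x^{a+1}+x^{n+5-a},\\
f_3(x)&=x^{l_1+l_3}+x^{l_2+l_4}=x^{b+2}+x^{n+4-b},\\
f_4(x)&=x^{l_1+l_4}+x^{l_2+l_3}=x^{c+3}+x^{n+3-c}.
\end{align*}
The Klein group $V=\{\mathrm{id},(12)(34),(13)(24),(14)(23)\}$ consists of even permutations, and its four terms in $D$ add up to $f_2(x)f_3(y)$. The cosets of $V$ are the sets $\pi V$ with $\pi(1)=1$. Replacing each $l_i$ with $l_{\pi(i)}$ shows that $\pi V$ contributes $\sgn(\pi)f_{\pi(2)}(x)f_{\pi(3)}(y)$. The sum of these six products is
\[
D=(f_2-f_3)(x)\,(f_3-f_4)(y)-(f_3-f_4)(x)\,(f_2-f_3)(y).
\]
Finally, telescoping gives $f_2-f_3=x(1-x)A$ and $f_3-f_4=x(1-x)B$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:series}]
In the ring $\ZZ[y,y^{-1}][[x]]$ we have
\[
\frac{y}{(y-x)(1-xy)}=\sum_{k,m\geq 0}x^{k+m}y^{m-k}=\sum_{t\in\ZZ}\frac{x^{|t|}}{1-x^2}\,y^t.
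\]
So a monomial $x^uy^{v+1}$ of the numerator in Lemma \ref{lemma:factor} contributes
\[
[x^r]\,\frac{x^{u+|s-v|}}{1-x^2}
\]
to \eqref{eq:coefficient}. This is zero unless $u+|s-v|\leq r$. Since $r\leq s$ and $r+s\leq n$, that inequality forces
\[
u\leq v\leq n-u.
\]
By \eqref{eq:order}, every monomial of $B(x)A(y)$ has $u\geq b+1$, and has either $v\leq b-1$ or $v\geq n+2-b$. None of them contributes. The monomials of $A(x)B(y)$ with $u=n+3-i$ do not contribute either, because $u>n/2$. There remain $u=i$ with $v=j$ or $v=n+1-j$. As $s+j\leq n$, we obtain
\begin{equation}\label{eq:Rosas}
g_{\mu,\nu}^{\lambda}=[x^r]\,\frac{1}{1-x^2}\,\sum_{i=a}^{b}x^i\,\sum_{j=b}^{c}\left(x^{|s-j|}-x^{n+1-s-j}\right).
\end{equation}
For $b\leq j\leq c$ we have $n-s-j\geq|s-j|\geq d$. All exponents in \eqref{eq:Rosas} are thus at least $a+d$, which proves the last assertion.

It remains to sum geometric progressions. Let $j_0$ be the point of $[b,c]$ nearest to $s$. As $j$ goes up from $j_0$ to $c$, the exponent $|s-j|$ takes the values $d,\ldots,|s-c|$. As $j$ goes down from $j_0-1$ to $b$, it takes the values $d+1,\ldots,|s-b|$, an empty list if $j_0=b$. Hence
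\[
(1-x)\sum_{j=b}^{c}x^{|s-j|}=\bigl(x^d-x^{|s-c|+1}\bigr)+\bigl(x^{d+1}-x^{|s-b|+1}\bigr).
\]
After multiplication by $1-x$, the sums $\sum_i x^i$ and $\sum_j x^{n+1-s-j}$ become $x^a-x^{b+1}$ and $x^{n-s-c+1}-x^{n-s-b+2}$. Substituting in \eqref{eq:Rosas} gives \eqref{eq:series}.
\end{proof}

\begin{remark}
Formula \eqref{eq:Rosas} is the difference of two counts of lattice points in rectangles found by \citet{Rosas}. The factorization of $D$ reflects the coincidence of the root systems $A_3$ and $D_3$.
\end{remark}

\section{From the series to the fan}\label{sec:fan}

For $t\in\ZZ$ set
\[
\varphi(t)=[x^t]\,\frac{1}{(1-x)^2(1-x^2)},\qquad
q(t)=\left\lfloor\frac{(t+2)^2}{4}\right\rfloor=\frac{(t+2)^2}{4}-\frac{1-(-1)^t}{8}.
\]
The function $q$ is a quadratic quasipolynomial of period two. For $t<0$ we have $\varphi(t)=0$. For $t\geq0$ we have $\varphi(t)=(t+1)+(t-1)+\cdots=q(t)$, where the sum stops at its last positive term.

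\begin{lemma}\label{lemma:window}
Let $L\in\ZZ$ and $k\in\{1,2,3\}$. Then $\varphi(L-k)=q(L-k)$ if $L\geq0$, and $\varphi(L-k)=0$ if $L\leq0$.
\end{lemma}

\begin{proof}
Since $q(-1)=q(-2)=q(-3)=0$, the functions $\varphi$ and $q$ agree for all $t\geq-3$. This gives the first statement. The second holds because $L-k<0$.
\end{proof}

Expanding the numerator of \eqref{eq:series} gives, at all integral points of $W$,
\begin{equation}\label{eq:twelve}
G_{2,2}=\sum_{m=0}^{11}\varepsilon_m\,\varphi(L_m-k_m),
\end{equation}
with the data of Table \ref{table:terms}. Observe that $C$ is the part of $W$ where $L_0\geq0$, and that $k_m\in\{1,2,3\}$ for every $m\geq 1$.

\begin{table}[ht]
\[
\begin{array}{|c|c|l|c||c|c|l|c|}
\hline
m&\varepsilon_m&L_m&k_m&m&\varepsilon_m&L_m&k_m\\
\hline\hline
0&+&r-a-d&0& 6&-&r-b-d&1\\
1&+&r-a-d&1& 7&-&r-b-d&2\\
2&-&r-a-|s-b|&1& 8&+&r-b-|s-b|&2\\
3&-&r-a-|s-c|&1& 9&+&r-b-|s-c|&2\\
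4&-&r+s+c-a-n&1& 10&+&r+s+c-b-n&2\\
5&+&r+s+b-a-n&2& 11&-&r+s-n&3\\
\hline
\end{array}
\]
\caption{The terms of \eqref{eq:twelve}. The left half comes from $x^a$ and the right half from $-x^{b+1}$.}\label{table:terms}
\end{table}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The function $G_{2,2}$ vanishes outside $C$, by the last assertion of Theorem \ref{thm:series}.

Suppose that a function $L$ agrees with an integral linear form on each cell $\sigma$ of a fan. Then the cones $\sigma\cap\{L\geq0\}$, $\sigma\cap\{L=0\}$ and $\sigma\cap\{L\leq0\}$ form a fan with the same union, since their faces arise in the same way from the faces of $\sigma$. Call this operation \emph{cutting along $L$}. Start with the fan of all faces of $C$, and cut successively along
\[
\mu_2-\nu_2,\quad \lambda_1+\lambda_4-\lambda_2-\lambda_3,\quad s-b,\quad s-c,\quad L_1,\ \ldots,\ L_{11}.
\]
Each cut is allowed. Indeed, after the first two, $r$, $s$ and $c$ are linear on every cell. After the next two, so are $d$, $|s-b|$ and $|s-c|$, and hence all the $L_m$. Let $\fan$ be the resulting fan.

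Let $\sigma$ be a closed maximal cell of $\fan$. On $\sigma$ each $L_m$ agrees with an integral linear form $L_{m,\sigma}$ on $\RR^8$, and is either everywhere nonnegative or everywhere nonpositive. Let $I_\sigma$ be the set of indices $m$ such that $L_m\geq0$ on all of $\sigma$. It contains $0$, because $\sigma\subset C$. Apply to \eqref{eq:twelve} the equality $\varphi(L_0)=q(L_0)$ for $m=0$, and Lemma \ref{lemma:window} for $m\geq1$. At every integral point of $\sigma$, boundary included, we get
\begin{equation}\label{eq:P}
G_{2,2}=\sum_{m\in I_\sigma}\varepsilon_m\,q(L_{m,\sigma}-k_m).
\end{equation}
The right--hand side is a polynomial of degree at most two on each coset of $(2\ZZ)^8$.
\end{proof}

\section{Formulas on the cells and along a ray}\label{sec:formulas}

Table \ref{table:terms} and Formula \eqref{eq:P} give the quasipolynomial of any cell by hand. Since
\[
q(L-k)=\frac{L^2}{4}+\frac{(2-k)L}{2}+\frac14\left((2-k)^2-\frac{1-(-1)^{L-k}}{2}\right),
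\]
each of them has the shape $Q/4+\Lambda/2+M/4$ found by \citet{BOR}. Here $Q$ is an integral quadratic form, $\Lambda$ is an integral linear form, and $M$ is an integer--valued periodic function with $M(0)=4$.

The fan $\fan$ is not claimed to be the coarsest one. By machine computation, \citet{BOR} merge their cells into $74$ and go on to list the vanishing coefficients. These further results are not part of Theorem \ref{thm:main}, and we do not rederive them.

As an application, we recover one of the counterexamples of \citet{BOR:SH} to Mulmuley's saturation conjecture SH. For $N\geq1$ take $\lambda=N(6,4,2,0)$, $\mu=N(7,5)$ and $\nu=N(6,6)$. Then $(a,b,c)=(2N,4N,6N)$, $(r,s)=(5N,6N)$ and $d=0$. The numerator of \eqref{eq:series} is $x^{2N}(1-x)(1-x^{2N+1})^2$, so
\[
g_{\mu,\nu}^{\lambda}
=[x^{3N}]\,\frac{(1-x^{2N+1})^2}{(1-x)(1-x^2)}
=\begin{cases}
N/2+1&\text{if $N$ is even,}\\
(N-1)/2&\text{if $N$ is odd.}
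\end{cases}
\]
The coefficient vanishes for $N=1$, although the polynomial that gives its values for odd $N$ is not zero.

\begin{thebibliography}{99}

\bibitem[Baldoni et~al.(2018)]{BVW}
V.~Baldoni, M.~Vergne and M.~Walter.
Computation of dilated Kronecker coefficients.
\emph{J. Symbolic Comput.}, 84:113--146, 2018. arXiv:1601.04325.

\bibitem[Bravyi(2004)]{Bravyi}
S.~Bravyi.
Requirements for compatibility between local and multipartite quantum states.
\emph{Quantum Inf. Comput.}, 4:12--26, 2004.

\bibitem[Briand et~al.(2009a)]{BOR}
E.~Briand, R.~Orellana and M.~Rosas.
Quasipolynomial formulas for the Kronecker coefficients indexed by two two--row shapes (extended abstract).
In \emph{FPSAC 2009}, DMTCS Proc. AK, 241--252, 2009. arXiv:0812.0861.

\bibitem[Briand et~al.(2009b)]{BOR:SH}
E.~Briand, R.~Orellana and M.~Rosas.
Reduced Kronecker coefficients and counter--examples to Mulmuley's strong saturation conjecture SH.
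\emph{Comput. Complexity}, 18:577--600, 2009. arXiv:0810.3163.

\bibitem[Dahmen and Micchelli(1988)]{DM}
W.~Dahmen and C.~A. Micchelli.
The number of solutions to linear Diophantine equations and multivariate splines.
\emph{Trans. Amer. Math. Soc.}, 308:509--532, 1988.

\bibitem[Fei and Xue(2026)]{FX}
J.~Fei and C.~Xue.
A polyhedral formula for $n\times2\times2$ Kronecker coefficients via cluster algebras.
arXiv:2607.25201, 2026.

\bibitem[Macdonald(1995)]{Macdonald}
I.~G. Macdonald.
\emph{Symmetric functions and Hall polynomials}.
Second edition, Oxford University Press, 1995.

\bibitem[Meinrenken and Sjamaar(1999)]{MS}
E.~Meinrenken and R.~Sjamaar.
Singular reduction and quantization.
\emph{Topology}, 38:699--762, 1999.

\bibitem[Mishna et~al.(2021)]{MRS}
M.~Mishna, M.~Rosas and S.~Sundaram.
Vector partition functions and Kronecker coefficients.
\emph{J. Phys. A}, 54:205204, 2021. arXiv:1811.10015.

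\bibitem[Racah(1949)]{Racah}
G.~Racah.
On the decomposition of tensors by contraction.
\emph{Rev. Modern Phys.}, 21:494--496, 1949.

\bibitem[Rassart(2004)]{Rassart}
E.~Rassart.
A polynomiality property for Littlewood--Richardson coefficients.
\emph{J. Combin. Theory Ser. A}, 107:161--179, 2004.

\bibitem[Remmel and Whitehead(1994)]{RW}
J.~B. Remmel and T.~Whitehead.
On the Kronecker product of Schur functions of two row shapes.
\emph{Bull. Belg. Math. Soc. Simon Stevin}, 1:649--683, 1994.

\bibitem[Rosas(2001)]{Rosas}
M.~H. Rosas.
The Kronecker product of Schur functions indexed by two-row shapes or hook shapes.
\emph{J. Algebraic Combin.}, 14:153--173, 2001. arXiv:math/0001084.

\bibitem[Szenes and Vergne(2010)]{SV}
A.~Szenes and M.~Vergne.
$[Q,R]=0$ and Kostant partition functions.
arXiv:1006.4149, 2010.

\end{thebibliography}

\end{document}
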